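\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\bK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
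\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\half}{\tfrac12}
\newcommand{\Mfld}{\mathrm{Mfld}_n^{G,\partial}}
\newcommand{\MfldH}{\mathrm{Mfld}_n^{H,\partial}}
\DeclareMathOperator*{\colim}{colim}

\title[An index theorem for equivariant scissors congruence]{An index theorem for the scissors congruence $K$-theory of equivariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, we show that the $K$-theoretic Euler characteristic of compact $G$-manifolds factors, as a map of genuine $G$-spectra, through a split surjection from scissors congruence $K$-theory onto the equivariant sphere spectrum. This determines its image in every degree. The factorization comes from an index map which lifts the slice type Euler characteristics. We construct the index for proper actions of an arbitrary Lie group, and we prove that every map to algebraic $K$-theory induced by a homology theory of $G$-manifolds factors through it.
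\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The scissors congruence problem for manifolds asks when one manifold can be turned into another by cutting along hypersurfaces and regluing the pieces. Karras, Kreck, Neumann and Ossa \cite{KKNO} computed the resulting groups for closed manifolds, and in the unoriented case the Euler characteristic is the only invariant. Much later, the corresponding group for manifolds with boundary was realized in \cite{HMM} as $\pi_0$ of a squares $K$-theory spectrum \cite{CKMZ}, and the Euler characteristic was refined to a map from this spectrum to $K(\Z)$. On $\pi_1$ the refinement detects the Kervaire semicharacteristic \cite{MRS}.

Let $G$ be a finite group. Merling, Ng, Semikina, Send\'on Blanco and Williams \cite{MNS} defined scissors congruence spectra of compact $n$-dimensional $H$-manifolds for $H\leq G$. Their Theorem B provides maps
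\begin{equation}\label{eq:euler}
K^\square(\MfldH)\xrightarrow{\ \alpha_H\ }A_G(*)^H\xrightarrow{\ L^H\ }K_G(\underline{\Z})^H
\end{equation}
which induce the Burnside ring valued Euler characteristic on $\pi_0$. Here $A_G(*)$ is equivariant $A$-theory \cite{MM19}, $\alpha_H$ is induced by $M\mapsto M_+$, and $L$ is linearization \cite{CCM}. They conjectured, and Calle and Chan \cite{CC} proved, that the sources are the fixed points of a genuine $G$-spectrum $K^\square_G$ and that the Euler characteristic lifts to a map of genuine $G$-spectra.

These results leave two questions open. The target of \eqref{eq:euler} contains the higher $K$-groups of the integral group rings of all Weyl groups, and one would like to know which of these classes come from manifolds. Moreover, the Euler characteristic does not determine the slice type Euler characteristics of Kosniowski \cite{Kos}, as \cite[Example 2.14]{MNS} shows, and one would like to lift these finer invariants as well. We answer both questions. Let $B_GO(n)$ be the classifying $G$-space for $G$-vector bundles of rank $n$, let $\alpha\colon K_G^\square\to A_G(*)$ be the genuine map with fixed points $\alpha_H$, and let $\iota\colon\bS_G\to A_G(*)$ be the unit.

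\begin{introthm}\label{thmA}
Let $G$ be a finite group and $n\geq0$. There is a map of genuine $G$-spectra
\[
\ind\colon K_G^\square\longrightarrow\Sigma^\infty_GB_GO(n)_+
\]
which on $\pi_0$ records the slice type Euler characteristics. Its composite $\chi\colon K^\square_G\to\bS_G$ with the collapse map has a section, and
\[
\alpha\simeq\iota\circ\chi
\]
as maps of genuine $G$-spectra.
\end{introthm}

The formula on $\pi_0$ is Proposition \ref{prop:pi0}. The theorem splits $K_G^\square$ as $\bS_G\vee\mathrm{fib}(\chi)$, in such a way that $\alpha$ is the unit on the first summand and null on the second. The lift is therefore optimal: the unit factors through every $G$-spectrum through which $\alpha$ factors. It also determines the image of \eqref{eq:euler}. We write $WJ=N_H(J)/J$ for $J\leq H$.

\begin{introthm}\label{thmB}
For every $H\leq G$ and all $n,k\geq0$, the image of
\[
K_k^\square(\MfldH)\longrightarrow\pi_kK_G(\underline\Z)^H\cong\bigoplus_{(J)}K_k(\Z[WJ])
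\]
is the direct sum of the images of the natural maps $\pi_k^s(BWJ_+)\to K_k(\Z[WJ])$. In particular, it does not depend on $n$, and it is finite for $k>0$.
\end{introthm}

Neither the finiteness of $G$ nor the particular functor $M\mapsto M_+$ is needed for the existence of the factorization. By a \emph{homology theory} we mean an isotopy invariant functor $F$ from $n$-dimensional $G$-manifolds to a stable $\infty$-category $\cC$ which satisfies descent for invariant open covers and takes compact values on disk bundles (Definition \ref{def:homology}). Each such functor induces a map $F_*$ from scissors congruence $K$-theory to $K(\cC^\omega)$. A \emph{slice type} is an isomorphism class of Euclidean $G$-vector bundles $\xi$ over a proper orbit, with total space of dimension $n$.

\begin{introthm}\label{thmC}
Let $G$ be a Lie group, and form $K^\square(\Mfld)$ from the manifolds with a proper cocompact action. There is a map
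\[
\ind\colon K^\square(\Mfld)\longrightarrow\bigoplus_{\xi}\Sigma^\infty_+B\Aut(\xi),
\]
the sum running over slice types, with the following properties.
\begin{enumerate}
\item For every homology theory $F$, the map $F_*$ is the composite of $\ind$ with the map that evaluates $F$ on the disk bundles $D(\xi)$.
\item An element of $K_k^\square(\Mfld)$ is killed by $\ind$ if and only if it is killed by every $F_*$.
\item If $G$ is compact, then $\ind$ has a section after completion at any prime.
\end{enumerate}
\end{introthm}

Parts (1) and (2) also hold when diffeomorphism groups are given their topology, and then $\ind$ has a section for every $G$, without completion. For Lie groups we obtain transfers only along inclusions of finite index, and Example \ref{ex:SU2} shows that the other transfers need not exist. We do not compute the kernel of $\ind$; in particular, we make no claim about Kosniowski's conjecture.

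These are index theorems in the sense of Dwyer, Weiss and Williams \cite{DWW}, who proved that the $A$-theory Euler characteristic of a smooth bundle lifts to stable homotopy. Raptis and Steimle \cite{RS14,RS17} proved the corresponding statement for the B\"okstedt--Madsen map out of the cobordism category. By \cite{MRS}, that map passes through a topologized scissors congruence spectrum. This gives a lift on the part that comes from the cobordism category, but not on the whole spectrum, and to our knowledge Theorems \ref{thmA} and \ref{thmB} are new even for the trivial group. The sphere is known to split off $A$-theory \cite{Wal79}; see \cite{MM22,HR} for equivariant versions. The content of Theorem \ref{thmA} is that the complementary component of $\alpha$ vanishes.

The proof borrows two ideas. From Raptis and Steimle we take the plan of mapping to a spectrum generated by disks, on which the theorem is evident. Our Proposition \ref{prop:disks} is a stratified form of the cofiber sequence in Genauer's work on cobordisms with boundary \cite{Gen}. The second idea is to make the Euler characteristic local by means of Efimov's $K$-theory of sheaves \cite{Efi}, in place of the controlled algebra of \cite{DWW}. We know this use of sheaves from announced work of Bartels, Efimov and Nikolaus. We apply it on orbit spaces, so that no equivariant form of Efimov's theorem is required.

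\subsection*{Overview}
Section \ref{sec:setup} describes scissors congruence $K$-theory in terms of grids of submanifolds and introduces homology theories. In Section \ref{sec:index} we map $K$-theory to a local approximation, compute that approximation, and so define the index. Section \ref{sec:theorem} shows that the maps $F_*$ extend over the approximation and proves Theorem \ref{thmC}. Section \ref{sec:euler} contains the proofs of Theorems \ref{thmA} and \ref{thmB}.

\begin{conv}
Unless we say otherwise, $G$ is a Lie group with countably many components. A \emph{$G$-manifold} is a smooth $n$-manifold, possibly noncompact or with boundary, with a proper smooth action. It is \emph{cocompact} if its orbit space is compact. Maps are equivariant and subsets are invariant. We freely use slices, invariant metrics and equivariant collars \cite{Pal,Kan}.

All colimits are homotopy colimits. We regard a simplicial category as an $\infty$-category. As one sees on nerves, it is the colimit of its categories of $r$-simplices, and hence the localization of their Grothendieck construction at the cocartesian arrows. A functor on the Grothendieck construction which inverts these arrows therefore descends to the simplicial category, without change of colimit.
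\end{conv}

\section{Scissors congruence $K$-theory and its invariants}\label{sec:setup}

In this section we enlarge the nerve of the squares category of $G$-manifolds to include noncompact objects, describe its simplices locally, and define the invariants to which the index theorem applies.

\subsection{Grids of $G$-manifolds}

\begin{definition}\label{def:grid}
A \emph{$(p,q)$-grid} is a $G$-manifold $U$ with closed codimension $0$ submanifolds $U_{ij}$, for $0\leq i\leq p$ and $0\leq j\leq q$, such that $U_{pq}=U$ and, whenever $i\leq k$ and $j\leq l$,
\begin{enumerate}
\item $U_{il}\cap U_{kj}=U_{ij}$ and $U_{il}\cup U_{kj}=U_{kl}$;
\item $U_{ij}$ and $U_{kl}$ coincide near every point of $\partial U_{ij}\cap\partial U_{kl}$.
\end{enumerate}
An \emph{open embedding} of grids is a diffeomorphism $f$ of $U$ onto an open subset of $U'$ with $f^{-1}(U'_{ij})=U_{ij}$.
\end{definition}

Condition (2) says that the inclusions are $SK$-embeddings, and (1) says that the squares are pushouts. Thus the cocompact grids are, up to isomorphism, the arrays of distinguished squares in the category $\Mfld$ of \cite[\S4.2]{MNS}. An open subset of a grid is again a grid. We write $Y(U)=U/G$ and identify subsets of $Y(U)$ with their preimages in $U$.

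For a finite totally ordered set $Q$, let $N(Q)$ be the bisimplicial set whose $(p,q)$-simplices are the monotone maps $[p]\times[q]\to Q$ that factor through one of the two projections. Its realization consists of two copies of the simplex on $Q$, glued along their vertices. We need
\[
N=N(\{0,1\}),\qquad N'=N(\{0,\half\}),\qquad N''=N(\{0,\half,1\}),
\]
all based at $0$. Both $|N|$ and $|N'|$ are circles. Collapsing each triangle of $|N''|$ onto its two edges at $0$ gives a deformation retraction onto $|N|\vee|N'|$. Hence
\begin{equation}\label{eq:circles}
|N'|\longrightarrow|N''/N|\quad\text{is an equivalence.}
\end{equation}

The \emph{type} of a point $x$ of a grid is the function $t_x$ on $[p]\times[q]$ whose value at $(i,j)$ is $0$ if $x\notin U_{ij}$, is $\half$ if $x\in\partial U_{ij}$, and is $1$ otherwise.

\begin{lemma}\label{lem:type}
All $U_{ij}$ with $t_x(i,j)=\half$ coincide near $x$, and $t_x\in N''_{pq}$.
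\end{lemma}

\begin{proof}
By (1), there is a smallest member $A$ of the grid that contains $x$. If $x\in\partial U_{ij}$, then $x\in\partial A$, and $U_{ij}$ agrees with $A$ near $x$ by (2). The other members either miss a neighborhood of $x$ or contain one. So the germs of the $U_{ij}$ at $x$ are totally ordered. By (1), the first and last values of $t_x$ on any square are the minimum and maximum of the other two. Hence $t_x$ is constant on each square in one of the two directions.

Suppose that $t_x(i,j)\neq t_x(k,j)$ for some $i,k,j$. Applying the last remark to the squares through these two entries shows that $t_x(i,-)$ is constant. Applying it to the squares with first coordinates $i$ and $i'$ shows that every $t_x(i',-)$ is constant. Thus $t_x$ factors through a projection.
\end{proof}

\subsection{The $K$-theory Mackey functor}

Let $\cA_G$ be the $(2,1)$-category of spans of finite $G$-sets. A \emph{Mackey functor} will be a product-preserving functor $\cA_G\to\Sp$. For finite $G$ these are the genuine $G$-spectra \cite{GM24,Bar}. Since $\cA_G$ is semiadditive, product-preserving functors from $\cA_G$ to spaces, and natural transformations between them, lift uniquely to $E_\infty$-spaces. We use this to produce Mackey functors, and maps between them, from constructions on spaces.

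For a finite $G$-set $S$, let $\cE_{pqr}(S)$ be the category whose objects are $(p,q)$-grids $U$ with a map $U\to S$, and whose morphisms are smooth families of open embeddings over $S$ parametrized by $\Delta^r$. As $r$ varies these form a simplicial category $\cE_{pq}(S)$. A span $S\leftarrow T\to S'$ acts by $U\mapsto U\times_ST$, and operators on $[p]$ and $[q]$ act by reindexing the grid. We obtain a pseudofunctor on
\[
\cJ=\cA_G\times\Delta^\op\times\Delta^\op\times\Delta^\op,
\]
with Grothendieck construction $\cE\to\cJ$. Let $\cN_{pqr}(S)\subset\cE_{pqr}(S)$ be the groupoid of cocompact grids and families of diffeomorphisms, and define $\cN_{pq}(S)$ and $\cN\to\cJ$ accordingly.

\begin{definition}
The connective Mackey functors $K_G^\square$ and $K_G^\Delta$ are given by
\[
\Omega^\infty\Sigma K^\square_G(S)=\colim_{p,q}\cN_{pq0}(S),\qquad
\Omega^\infty\Sigma K^\Delta_G(S)=\colim_{p,q,r}\cN_{pqr}(S).
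\]
\end{definition}

Both colimits are connected and preserve products in $S$, so this makes sense. The groupoid $\cN_{pq0}(S)$ is equivalent to the maximal subgroupoid of $\Fun([q],T_p)$, where $T_p$ is the category of horizontal chains used to define squares $K$-theory. The realization of these groupoids in $q$ is naturally equivalent to the classifying space of $T_p$. Hence $K_G^\square(*)=K^\square(\Mfld)$, and for finite $G$ the Mackey functor $K_G^\square$ is that of \cite{CC}. The second Mackey functor is a topologized version in the spirit of \cite{MRS}. It receives a map from $K^\square_G$, along which we restrict maps without change of notation.

For a $G$-manifold $U$ and $t\in N_{pq}$, let $t\cdot U$ be the grid with entries $\emptyset$ where $t=0$ and $U$ where $t=1$. Orient $|N|$ along its horizontal edge from $0$ to $1$. Then $(M,t)\mapsto t\cdot M$ has adjoints
\begin{equation}\label{eq:loop}
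\cN_{000}(S)\to\Omega^\infty K_G^\square(S),\qquad\cN_{00}(S)\to\Omega^\infty K_G^\Delta(S),
\end{equation}
which are natural in $S$ and take a manifold to its class.

\subsection{Slice types and local models}

A \emph{tube} over $S$ is a Euclidean $G$-vector bundle $\xi=G\times_HV\to G/H$, with $H$ compact and total dimension $n$, together with a map $G/H\to S$. Let $\cV(S)$ be the simplicial groupoid of tubes and smooth families of isometric isomorphisms over $S$. Its automorphism groups $\Aut(\xi)$ are Lie groups, which are compact if $G$ is.

Finite disjoint unions of tubes are preserved by the action of spans, so their group completion is a Mackey functor $\bD$. By the Barratt--Priddy--Quillen theorem,
\[
\bD(S)\simeq\Sigma^\infty_+\cV(S),\qquad\bD(*)\simeq\bigoplus_\xi\Sigma^\infty_+B\Aut(\xi).
\]
Passing to the unit disk bundle $D(\xi)$ and applying \eqref{eq:loop} gives a map of Mackey functors
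\[
\delta\colon\bD\longrightarrow K_G^\Delta.
\]

The slice type of a point $x\in U$ is that of the normal bundle of its orbit. Let $d(x)$ be the dimension of the $G_x$-fixed subspace of the slice $T_xU/T_x(Gx)$. At a boundary point this subspace includes the direction normal to the boundary. For $\xi=G\times_HV$ put $d(\xi)=\dim V^H$. The slice at $y\in V$ is the orthogonal complement of $T_y(Hy)$ in $V$, and its fixed subspace contains $V^H+\R y$. Thus $d\geq d(\xi)$ on $\xi$, with equality exactly on $G\times_HV^H$. It follows that the subset $Y_{\geq d}(U)$ of $Y(U)$ is open and that the level set $Y_d(U)$ is a $d$-manifold, possibly with boundary. For a grid $U$, let $Y_d^\partial(U)\subset Y_d(U)$ be the closed subset of orbits that lie on some $\partial U_{ij}$, and let $Y_d^\circ(U)$ be its complement.

An invariant unit section $v$ of $\xi$ is the same as a unit vector in $V^H$. It defines a half-space bundle $\xi_v=\{x\mid\langle x,v\rangle\geq0\}$. For $t\in N''_{pq}$, let $t\cdot(\xi,v)$ be the grid with entries $\emptyset,\xi_v,\xi$ where $t=0,\half,1$.

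\begin{definition}
An \emph{interior model} is a grid $b=t\cdot\xi$ with $0\neq t\in N_{pq}$. A \emph{wall model} is a grid $b=t\cdot(\xi,v)$ with $t\in N''_{pq}\setminus N_{pq}$. We write $\Aut(b)$ for $\Aut(\xi)$ in the first case and for the stabilizer of $v$ in the second. The \emph{center} of $b$ is the zero section.
\end{definition}

\begin{lemma}\label{lem:tubes}
Every orbit in a grid $U$ is the center of arbitrarily small openly embedded models, and the model is unique up to isomorphism. The space of open embeddings $b\to U$ is weakly equivalent, naturally in $U$, to a principal bundle $J_b(U)$ over the space of orbits with model $b$. The inclusion of $\Aut(b)$ in its structure group is a homotopy equivalence.
\end{lemma}

\begin{proof}
This is the tubular neighborhood theorem with parameters. By Lemma \ref{lem:type}, the union of the $\partial U_{ij}$ is a cooriented hypersurface. Choose an invariant metric which is a product near it. The exponential map on a small disk bundle in the normal bundle of an orbit gives the first assertion.

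Let $J_b(U)$ be the space of linear isomorphisms over $S$ from $\xi$ to the normal bundle of an orbit of type $t$. For a wall model we require that $\xi_v$ go to the half-space determined by the members of the grid on which $t=\half$. The structure group acts transitively on the convex set of invariant metrics on $\xi$, with stabilizer $\Aut(b)$, which gives the last assertion.

Differentiation along the center maps the space of embeddings to $J_b(U)$. Any compact family in $J_b(U)$ is realized by exponential maps. Conversely, given a compact family of embeddings $e$, shrink the source and then deform $e|_V$ to its derivative by $s^{-1}e(sx)$, computed in exponential coordinates. The linear maps $V\to T_{e(0)}U$ which lift a given isomorphism onto the slice form a convex set. Thus the family is deformed, over $J_b(U)$, to the exponential one, and differentiation is a weak equivalence.
\end{proof}

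In particular, $Y_d^\circ(U)$ and $Y_d^\partial(U)$ are manifolds without boundary, on which the model is locally constant.

\subsection{Homology theories}

Write $\Shv(Y;\cC)$ for sheaves on $Y$ with values in $\cC$, write $\Shv(Y)=\Shv(Y;\Sp)$, and let $\bS_O$ be the constant sheaf on an open set $O$, extended by zero. Evaluation on the $\bS_O$ identifies colimit-preserving functors from $\Shv(Y)$ to a presentable stable $\infty$-category with cosheaves on $Y$.

The spaces $Y(U)\times\Delta^r$ are locally compact, metrizable, and finite unions of manifolds, so they have finite covering dimension. On such spaces, equivalences of sheaves with values in a compactly generated $\infty$-category are detected on stalks \cite[7.2.1.12, 7.2.3.6]{Lur}. Hence the $\bS_O$ with $O$ in a basis generate the category of sheaves, and
\begin{equation}\label{eq:basis}
\text{a map of cosheaves is an equivalence if it is one on a basis.}
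\end{equation}
A functor is \emph{strongly continuous} if it has a right adjoint which preserves colimits.

\begin{lemma}\label{lem:strong}
Let $\cC$ be a compactly generated stable $\infty$-category, and let $\Phi_0$ be a functor from the open subsets of $Y=Y(U)$ to $\cC$. Assume that each point has a decreasing neighborhood basis on which $\Phi_0$ is constant, with compact value. Let
\[
\Phi\colon\Shv(Y\times\Delta^r)\to\Shv(\Delta^r;\cC)
\]
be a colimit-preserving functor with $\Phi(\bS_{O\times W})\simeq\Phi_0(O)\otimes\bS_W$ naturally in $O$ and $W$. Then $\Phi$ is strongly continuous.
\end{lemma}

\begin{proof}
The right adjoint $R$ satisfies $R(X)(O\times W)=\mathrm{map}(\Phi_0(O),X(W))$. If $c$ is the constant value of $\Phi_0$ near $y$, the stalk of $R(X)$ at $(y,w)$ is therefore $\mathrm{map}(c,X_w)$. This preserves colimits in $X$, and stalks detect equivalences.
\end{proof}

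Let $\Emb$ be the simplicial category of $G$-manifolds and smooth families of injective immersions, which need not preserve the boundary. Let $\Disk$ be its full subcategory on the disk bundles $D(\xi)$ of tubes. Rescaling and translating show that $D(\xi)\subset\xi$ and $\xi_v\subset\xi$ are equivalences in $\Emb$, and so are the inclusions of concentric open disk or half-disk bundles.

\begin{definition}\label{def:homology}
A \emph{homology theory} is a functor $F$ from $\Emb$ to a compactly generated stable $\infty$-category $\cC$ such that
\begin{enumerate}
\item for each $U$, the functor $O\mapsto F(O)$ is a cosheaf on $Y(U)$;
\item each $F(D(\xi))$ is compact.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:homology}
A homology theory takes the squares of a grid to pushouts, and cocompact manifolds to compact objects.
\end{lemma}

\begin{proof}
Each $O\mapsto F(U_{ij}\cap O)$ is a cosheaf on $Y(U)$. The total cofiber of a square of these cosheaves vanishes on models, where the square is constant in one direction. So it vanishes by \eqref{eq:basis}. Lemma \ref{lem:strong}, with $r=0$ and concentric models as neighborhoods, shows that the functor $\Shv(Y(M))\to\cC$ defined by $F$ preserves compact objects. The constant sheaf is compact when $Y(M)$ is compact, and its image is $F(M)$.
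\end{proof}

For a grid $U$, the cofibers $F(U_{kj})/F(U_{ij})$, for $i\leq k$, define a functor from $[q]$ to Waldhausen's $S_p\cC$. By the lemma this functor inverts all arrows, and so it defines an object $F_\bullet(U)\in S_p\cC$, naturally in $[p]$ and $[q]$. Since $F$ takes disjoint unions to sums, the resulting maps $\cN_{pq}(*)\to(S_p\cC^\omega)^\simeq$ induce a map of spectra
\[
F_*\colon K^\Delta_G(*)\longrightarrow K(\cC^\omega).
\]
Its composite with \eqref{eq:loop} takes $M$ to the class of $F(M)$.

\begin{example}\label{ex:two}
Consider the following topological categories $\cO$ and continuous presheaves $P(U)$ on them.
\begin{enumerate}
\item $\cO$ is the category of orbits $c=G/H$ with $H$ compact, and $P(U)(c)=\Map_G(c,U)=U^H$.
\item $\cO$ is the category of disk bundles $c=D(\xi)$ and embeddings, and $P(U)(c)$ is the space of embeddings $c\to U$, with the $C^\infty$-topology.
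\end{enumerate}
In both cases $F(U)=\Sigma^\infty_+P(U)$ defines a functor $\Emb\to\Fun(\cO^\op,\Sp)$. On the category of $r$-simplices we use the model $\Sigma^\infty_+\Map(\Delta^r,P(U))$ for it. It takes disk bundles to representable functors. The space $P(O)(c)$ is naturally weakly equivalent to the preimage of $O$ in a fixed space over $Y(U)$, namely $U^H$ in case (1) and $J_\xi(U\setminus\partial U)$ in case (2). Hence $F$ is a homology theory. We call these theories $F^{\mathrm{orb}}$ and $F^{\mathrm{univ}}$.

Both have versions over $S$. Let $P(S)(c)=\Map_G(c,S)$, and let $\cC(S)$ be the stabilization of the $\infty$-category of presheaves over $P(S)$. Spans act on $\cC(S)$ by pullback and pushforward, preserving compact objects. We have
\begin{equation}\label{eq:span}
P(U\times_ST)=P(U)\times_{P(S)}P(T)
\end{equation}
for all finite $G$-sets in case (1), and for sets with trivial action in case (2). So $F^{\mathrm{orb}}_*$ is a map of Mackey functors on $\cA_G$. The map of spectra $F^{\mathrm{univ}}_*$ is encoded in the same way by a map of Mackey functors on the category $\cA_e$ of spans of finite sets.
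\end{example}

Let $G$ be finite. In case (1), $\cC(S)^\omega$ is the stabilization of the Waldhausen category of finitely dominated retractive $G$-spaces over $S$, compatibly with pullback and pushforward. Thus $S\mapsto K(\cC(S)^\omega)$ is equivariant $A$-theory $A_G(*)$. The comparison between squares $K$-theory and Waldhausen $K$-theory is given by passing to quotients \cite[\S1.3]{Wal85}. Hence $F^{\mathrm{orb}}_*$ restricts on $K_G^\square$ to the map $\alpha$ induced by $M\mapsto M_+$, whose fixed points are the maps $\alpha_H$ of \cite[\S4.3]{MNS}.

The second example is universal, as is familiar from factorization homology \cite{AF}.

\begin{lemma}\label{lem:universal}
Every functor $\Disk\to\cC^\omega$ extends to a homology theory. Every homology theory $F$ is equivalent to $\bar F\circ F^{\mathrm{univ}}$, where $\bar F\colon\Fun(\Disk^\op,\Sp)\to\cC$ is the colimit-preserving extension of $F|_{\Disk}$.
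\end{lemma}

\begin{proof}
By smooth approximation, $F^{\mathrm{univ}}$ is the stabilized Yoneda functor, restricted to $\Disk$. The formula $\bar F\circ F^{\mathrm{univ}}$ proves the first assertion. The counit $\bar FF^{\mathrm{univ}}(U)\to F(U)$ is an equivalence for $U=D(\xi)$, hence for $U=\xi$ and $U=\xi_v$, and hence for all $U$ by \eqref{eq:basis}.
\end{proof}

\section{The slice type index}\label{sec:index}

In this section we map $K_G^\Delta$ to a Mackey functor built from the cohomotopy of orbit spaces. We then show that this Mackey functor is freely generated by disk bundles.

\subsection{A local approximation to $K$-theory}

For a locally compact Hausdorff space $Y$, let $\Gamma_c(Y)$ be its compactly supported cohomology spectrum with coefficients in the constant sheaf $\bS$. This is a contravariant functor of the pointed one-point compactification $Y^+$. Equivalently, it is contravariant for \emph{partial maps}, that is, proper maps defined on an open subset. It is a cosheaf on $Y$, it is invariant under proper homotopies, and for closed $Z\subset Y$ there is a cofiber sequence
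\[
\Gamma_c(Y\setminus Z)\to\Gamma_c(Y)\to\Gamma_c(Z).
\]
If $Y$ is compact, the map to a point defines the \emph{unit class} $\bS\to\Gamma_c(Y)$.

A morphism of $\cE$ from $U\in\cE_{pqr}(S)$ to $U'\in\cE_{p'q'r'}(S')$ defines a partial map from $Y(U')\times\Delta^{r'}$ to $Y(U)\times\Delta^r$. Indeed, the inclusion of a subgrid, the projection $U\times_ST\to U$, and a map of simplices all induce proper maps, while a family of open embeddings has a partially defined inverse. These partial maps respect composition. We obtain a functor
\[
\cE\to\Sp,\qquad U\mapsto\Gamma_c(Y(U)\times\Delta^r).
\]
Its colimits over the fibers of $\cE\to\cJ$ form a functor on $\cJ$, namely its left Kan extension.

\begin{construction}
Put
\[
\cU_{pq}(S)=\colim_r\ \colim_{U\in\cE_{pqr}(S)}\Gamma_c(Y(U)\times\Delta^r),\qquad
\cU(S)=\Sigma^{-1}|\cU_{\bullet\bullet}(S)|.
\]
By homotopy invariance, $\cU_{pq}(S)$ is the colimit of $\Gamma_c(Y(-))$ over the $\infty$-category $\cE_{pq}(S)$. We have $\cE_{pq}(S\sqcup T)=\cE_{pq}(S)\times\cE_{pq}(T)$, both factors have an initial object, and $\Gamma_c$ takes disjoint unions to sums. Hence $\cU$ is a Mackey functor.

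On $\cN$, all the spaces are compact and all the partial maps are everywhere defined. So the unit classes give natural maps $\cN_{pq}(S)\to\Omega^\infty\cU_{pq}(S)$, and these realize to a map of Mackey functors
\[
u\colon K_G^\Delta\longrightarrow\cU.
\]
\end{construction}

\begin{theorem}\label{thm:local}
The composite $u\delta\colon\bD\to\cU$ is an equivalence.
\end{theorem}

\begin{definition}
The \emph{slice type index} is $\ind=(u\delta)^{-1}u\colon K_G^\Delta\to\bD$.
\end{definition}

By construction, $\ind\circ\delta\simeq\mathrm{id}$. Theorem \ref{thm:local} can be checked for each $S$ separately, so for the rest of this section we fix $S$ and omit it.

\subsection{Reduction to local models}

The closed subsets
\[
\cdots\subset Y_{<d}\subset Y_{<d}\cup Y_d^\partial\subset Y_{\leq d}\subset\cdots\qquad(0\leq d\leq n)
\]
define a finite filtration of $Y(U)^+$. It is preserved by the partial maps which come from open embeddings and from passage to subgrids. Hence the bisimplicial spectrum $\cU_{\bullet\bullet}$ has a finite filtration with layers
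\[
\cU^{d,\circ}_{pq}=\colim_{\cE_{pq}}\Gamma_c(Y_d^\circ),\qquad
\cU^{d,\partial}_{pq}=\colim_{\cE_{pq}}\Gamma_c(Y_d^\partial).
\]
Let $\cV_d\subset\cV$ consist of the tubes with $d(\xi)=d$, and let $\cW_d$ be the simplicial groupoid of pairs $(\xi,v)$ with $\xi\in\cV_d$. Since $\Aut(\xi)$ acts transitively on the unit sphere $S(V^H)$, this sphere is the homotopy fiber of $\cW_d\to\cV_d$.

\begin{lemma}\label{lem:local}
Let $(Z,\cB)$ be one of the pairs
\[
\big(Y_d^\circ,\ (N_{pq}\setminus\{0\})\times\cV_d\big),\qquad
\big(Y_d^\partial,\ (N''_{pq}\setminus N_{pq})\times\cW_d\big),
\]
and map $\cB$ to $\cE_{pq}$ by forming models. For a grid $U$, let $\cB_{/U}$ be the space of objects $b\in\cB$ with an open embedding $b\to U$.
\begin{enumerate}
\item Evaluation at the center is an equivalence $\cB_{/U}\to Z(U)$.
\item The map $\colim_{b\in\cB_{/U}}\Gamma_c(Z(b))\to\Gamma_c(Z(U))$ is an equivalence.
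\item The map $\colim_{\cB}\Gamma_c(Z)\to\colim_{\cE_{pq}}\Gamma_c(Z)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cB_{/U}$ is the disjoint union, over isomorphism classes of $b$, of the homotopy orbits of $\Aut(b)$ on the space of open embeddings $b\to U$. So (1) follows from Lemma \ref{lem:tubes}.

Part (2) is a form of Atiyah duality. By (1), neither side changes if we replace $U$ by an open neighborhood of $Z(U)$, so we may assume that $Z(U)$ is closed. Both sides are cosheaves on $Y(U)$; for the left side this holds because, by (1), its value on $O$ is the colimit of a local system over $Z(U)\cap O$. Both vanish on open sets that miss $Z(U)$. They agree on a model $b\in\cB$, because $\cB_{/b}\simeq Z(b)$ is contractible and contains the identity of $b$. These two kinds of open sets form a basis, and \eqref{eq:basis} applies.

Part (2) says that $\Gamma_c(Z)$ is the left Kan extension of its restriction to $\cB$, which gives (3).
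\end{proof}

The functors $N_{pq}\times\cE_{00}\to\cE_{pq}$, $(t,U)\mapsto t\cdot U$, are compatible with the bisimplicial operators. The space $Y(t\cdot U)$ is $Y(U)$ for $t\neq0$ and is empty for $t=0$. Taking colimits gives a filtered map $\cU_{00}\wedge N\to\cU_{\bullet\bullet}$.

\begin{prop}\label{prop:susp}
The induced map $\Sigma\cU_{00}\to|\cU_{\bullet\bullet}|$ is an equivalence.
\end{prop}

\begin{proof}
We check this on each layer. Consider the bisimplicial functors
\[
N\times\cV_d\to\cE_{\bullet\bullet},\qquad N''\times\cW_d\to\cE_{\bullet\bullet}
\]
given by $t\cdot\xi$ and $t\cdot(\xi,v)$. The space $Y_d^\circ(t\cdot\xi)$ is $V^H$ if $t\neq0$ and is empty otherwise. The space $Y_d^\partial(t\cdot(\xi,v))$ is $V^H\cap v^\perp$ if $t\notin N$ and is empty otherwise. Between nonempty spaces, the bisimplicial operators act by the identity. Put
\[
T^\circ_d=\colim_{\cV_d}\Gamma_c(V^H),\qquad T^\partial_d=\colim_{\cW_d}\Gamma_c(V^H\cap v^\perp).
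\]
By Lemma \ref{lem:local}(3), the two functors induce equivalences of bisimplicial spectra
\[
T_d^\circ\wedge N\simeq\cU^{d,\circ}_{\bullet\bullet},\qquad
T_d^\partial\wedge(N''/N)\simeq\cU^{d,\partial}_{\bullet\bullet}.
\]
In particular $\cU_{00}^{d,\circ}\simeq T_d^\circ$ and $\cU_{00}^{d,\partial}\simeq T_d^\partial$.

Under these identifications, the map $\cU_{00}^{d,\circ}\wedge N\to\cU^{d,\circ}_{\bullet\bullet}$ is the identity. For $t\in N$ we have $t\cdot\xi_v=(t/2)\cdot(\xi,v)$. So the map $\cU_{00}^{d,\partial}\wedge N\to\cU^{d,\partial}_{\bullet\bullet}$ is induced by $N\cong N'\to N''/N$, and it realizes to an equivalence by \eqref{eq:circles}.
\end{proof}

\subsection{Disk bundles generate}

\begin{prop}\label{prop:disks}
The unit classes of the disk bundles give an equivalence $\Sigma^\infty_+\cV\to\cU_{00}$.
\end{prop}

\begin{proof}
For $\xi\in\cV_d$ we have $Y(D(\xi))=Y_{\geq d}(D(\xi))$. So the map carries the filtration of the source by the spectra $\bigvee_{e\geq d}\Sigma^\infty_+\cV_e$ to the filtration of the target by the spectra $\colim_{\cE_{00}}\Gamma_c(Y_{\geq d})$. On the $d$-th layers it is the composite
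\[
\Sigma^\infty_+\cV_d\longrightarrow\colim_{\xi\in\cV_d}\Gamma_c\big(Y_d(D(\xi))\big)\longrightarrow\colim_{\cE_{00}}\Gamma_c(Y_d).
\]
The first map is an equivalence, because $Y_d(D(\xi))$ is the compact disk $D(V^H)$. For the second map we treat $Y_d^\circ$ and $Y_d^\partial$ separately.

The radial diffeomorphism of $\xi$ onto the interior of $D(\xi)$ is natural in $\xi$ and induces a homeomorphism on $Y_d^\circ$. So the assertion for $Y_d^\circ$ is Lemma \ref{lem:local}(3).

For $(\xi,v)\in\cW_d$, the fiberwise inversion
\[
e_v(x)=-v+\frac{2(x+v)}{|x+v|^2}
\]
is an open embedding $\xi_v\to D(\xi)$ which takes the center to $v$ and is natural in $(\xi,v)$. These embeddings give maps
\[
\colim_{\cW_d}\Gamma_c\big(Y_d^\partial(\xi_v)\big)\longrightarrow
\colim_{\cV_d}\Gamma_c\big(Y_d^\partial(D(\xi))\big)\longrightarrow\cU_{00}^{d,\partial},
\]
whose composite is the equivalence of Lemma \ref{lem:local}(3). We have $Y_d^\partial(D(\xi))=S(V^H)$. By Lemma \ref{lem:local}(1), the assignment $v\mapsto e_v$ therefore identifies the fiber of $\cW_d\to\cV_d$ over $\xi$ with $(\cW_d)_{/D(\xi)}$. Taking the colimit over the fibers first, we see from Lemma \ref{lem:local}(2) that the left map is an equivalence. Hence so is the right map.
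\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Unit classes are compatible with the functors $(t,M)\mapsto t\cdot M$. Hence $\Sigma(u\delta)$ is the composite $\Sigma\Sigma^\infty_+\cV\to\Sigma\cU_{00}\to|\cU_{\bullet\bullet}|$ of the equivalences in Propositions \ref{prop:disks} and \ref{prop:susp}.
\end{proof}

\section{The index theorem}\label{sec:theorem}

The goal of this section is the following statement.

\begin{theorem}\label{thm:index}
For every homology theory $F$ there is a homotopy of maps of spectra
\[
F_*\simeq F_*\circ\delta\circ\ind.
\]
For $F=F^{\mathrm{orb}}$ this is a homotopy of maps of Mackey functors on $\cA_G$.
\end{theorem}

By Lemma \ref{lem:universal} it suffices to treat the two theories of Example \ref{ex:two}. We do this simultaneously, and in case (2) we replace $\cA_G$ by $\cA_e$ throughout. The method is to show that $F_*$ factors through $u$.

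\subsection{Review of $K$-theory for categories of sheaves}

Efimov \cite{Efi} extends nonconnective $K$-theory to a functor $\bK$ on dualizable stable $\infty$-categories and strongly continuous functors. For compactly generated $\cC$, the spectrum $\bK(\cC)$ is the nonconnective $K$-theory of $\cC^\omega$. A partial map acts on sheaves by proper pullback followed by extension by zero, and this functor is strongly continuous.

\begin{theorem}[{Efimov \cite{Efi}; see also \cite[\S3.6]{KNP} and \cite[Theorem 5.20]{Zhu}}]\label{thm:efimov}
Let $Y$ be a locally compact Hausdorff space and $\cC$ a dualizable stable $\infty$-category. Then $\Shv(Y;\cC)$ is dualizable, and there is an equivalence
\[
\Gamma_c(Y;\bK(\cC))\simeq\bK(\Shv(Y;\cC)),
\]
which is natural in $Y$ and is the identity when $Y$ is a point.
\end{theorem}

Naturality for partial maps follows from naturality for maps of compact spaces, since both sides are the fiber of the restriction from $Y^+$ to its base point. We use two consequences. First, the class of the sphere in $\bK(\Sp)$ gives a natural map
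\begin{equation}\label{eq:efimov}
\Gamma_c(Y)\longrightarrow\bK(\Shv(Y)).
\end{equation}
For compact $Y$ it takes the unit class to the class of the constant sheaf, naturally in $Y$; this is naturality for the map $Y\to*$. Second, the constant sheaf functor induces an equivalence $\bK(\cC)\to\bK(\Shv(\Delta^r;\cC))$.

We also recall a consequence of the additivity theorem \cite{Wal85,BGT}. For compactly generated $\cC$ we have $|\bK(S_\bullet\cC)|\simeq\Sigma\bK(\cC)$, and the maps $(S_p\cC^\omega)^\simeq\to\Omega^\infty\bK(S_p\cC)$ induce a natural connective cover
\[
\kappa\colon K(\cC^\omega)\longrightarrow\Sigma^{-1}|\bK(S_\bullet\cC)|.
\]

\subsection{Homology theories in families}

On a single grid, $F$ defines a cosheaf on the orbit space. We need a version of this cosheaf which is natural in families of embeddings.

Call a continuous presheaf $E$ on $\cO$, with a map to $P(S)\times\Delta^r$, \emph{tame} if each $E(c)$ is homeomorphic over $\Delta^r$ to an open subset of a product $X\times\Delta^r$. For an open set $W\subset\Delta^r$, let $\Sec(W,E)(c)$ be the space of pairs consisting of a point $s\in P(S)(c)$ and a section $W\to E(c)$ that lies over $s$. This is a presheaf on $\cO$ over $P(S)$. Let
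\[
\Pi(E)\in\Shv(\Delta^r;\cC(S))
\]
be the sheafification of $W\mapsto\Sigma^\infty_+\Sec(W,E)$.

\begin{lemma}\label{lem:Pi}
For tame $E$, evaluation identifies the stalk of $\Pi(E)$ at $w$ with $\Sigma^\infty_+E_w$. The functor $\Pi$ is natural with respect to spans and to pullback along simplicial operators $\theta\colon\Delta^{r'}\to\Delta^r$.
\end{lemma}

\begin{proof}
Fix $c$, and view $E(c)$ as an open subset of $X\times\Delta^r$. A compact family of points of $E_w(c)$ extends to a family of constant sections over a small neighborhood of $w$. A compact family of sections $y\mapsto(x(y),y)$ near $w$ is homotopic to such a constant family by
\[
y\mapsto\big(x(w+s(y-w)),\,y\big),\qquad0\leq s\leq1.
\]
By compactness, this homotopy stays in $E(c)$ over a sufficiently small convex neighborhood of $w$. Hence evaluation induces a bijection from the colimit of the homotopy groups of the spaces of sections to those of $E_w(c)$, which proves the first assertion.

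The functor $\Sec(W,-)$ commutes with the action of spans up to canonical isomorphism. Pulling back sections gives maps $\Sec(W,E)\to\Sec(\theta^{-1}W,\theta^*E)$ which are strictly compatible with composition and with spans. These make $\Pi$ lax natural, with structure maps $\theta^*\Pi(E)\to\Pi(\theta^*E)$. On the stalk at $w$, this map is the identity of $\Sigma^\infty_+E_{\theta(w)}$. So the structure maps are equivalences and $\Pi$ is natural.
\end{proof}

\begin{prop}\label{prop:families}
There are strongly continuous functors
\[
\Phi_U\colon\Shv(Y(U)\times\Delta^r)\longrightarrow\Shv(\Delta^r;S_p\cC(S)),\qquad U\in\cE_{pqr}(S),
\]
which form a natural transformation of functors on $\cE$. On $\cN$, the image of the constant sheaf $\bS$ is naturally equivalent to the constant sheaf with value $F_\bullet(U)$.
\end{prop}

\begin{proof}
For an open set $O\subset Y(U)\times\Delta^r$, with fibers $O_w$, define a presheaf $E_{ij}(O)$ by
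\[
E_{ij}(O)(c)=\{(e,w)\in P(U_{ij})(c)\times\Delta^r\mid e(c)\subset O_w\}.
\]
This is an open subset of the product because $c/G$ is compact, so $E_{ij}(O)$ is tame. A morphism of $\cE$ acts on open sets by taking preimages under its partial map, and the diagram $E_{\bullet\bullet}(O)$ is natural for this action. For a family $f$ of open embeddings, the required isomorphism is $(e,w)\mapsto(f_we,w)$. For spans it is \eqref{eq:span}, and for operators on $[p]$, $[q]$ and $[r]$ it is evident. These isomorphisms respect composition. By Lemma \ref{lem:Pi} we obtain a natural transformation
\[
O\longmapsto\Pi(E_{\bullet\bullet}(O))\in\Fun\big([p]\times[q],\Shv(\Delta^r;\cC(S))\big),
\]
with stalks $F(U_{ij}\cap O_w)$.

Stalks preserve colimits and detect equivalences. It follows that this functor of $O$ is a cosheaf, and, by Lemma \ref{lem:homology}, that its squares are pushouts. Passing to cofibers gives a natural cosheaf with values in $\Shv(\Delta^r;S_p\cC(S))$. The functor that a partial map induces on sheaves takes $\bS_O$ to the constant sheaf on the preimage of $O$. So, by the universal property of sheaves, these cosheaves extend to a natural transformation $\Phi$ by colimit-preserving functors.

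For open sets $O\subset Y(U)$ and $W\subset\Delta^r$, the inclusion of constant sections gives a natural map $F_\bullet(O)\otimes\bS_W\to\Phi_U(\bS_{O\times W})$, which is an equivalence on stalks. On concentric models around an orbit, $F_\bullet$ is constant and has compact entries. Thus $\Phi_U$ is strongly continuous by Lemma \ref{lem:strong}.

Finally, let $O$ be the whole space. The space of global sections of $E_{ij}(O)$ is $\Map(\Delta^r,P(U_{ij}))$, whose suspension spectrum is our model for $F(U_{ij})$. This gives a map from the constant sheaf on $F_\bullet(U)$ to $\Phi_U(\bS)$, which is natural on $\cN$ and is an equivalence on stalks.
\end{proof}

\subsection{Proof of the index theorem}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Combining \eqref{eq:efimov} with Proposition \ref{prop:families}, we obtain natural transformations on $\cE$
\begin{multline*}
\Gamma_c(Y(U)\times\Delta^r)\longrightarrow\bK\big(\Shv(Y(U)\times\Delta^r)\big)\\
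\xrightarrow{\ \bK(\Phi)\ }\bK\big(\Shv(\Delta^r;S_p\cC(S))\big)\xleftarrow{\ \simeq\ }\bK(S_p\cC(S)).
\end{multline*}
The last functor depends only on $S$ and $[p]$. Taking colimits over the fibers of $\cE\to\cJ$, and then over $r$, $q$ and $p$, gives a map of Mackey functors
\[
\varphi\colon\cU\longrightarrow\Sigma^{-1}|\bK(S_\bullet\cC)|.
\]
On $\cN$, the first arrow takes the unit class to the class of the constant sheaf $\bS$. The second takes this to the class of the constant sheaf on $F_\bullet(U)$, which is the image of the class of $F_\bullet(U)$ under the third. All these identifications are natural on $\cN$, and therefore $\varphi u\simeq\kappa F_*$. It follows that
\[
\kappa F_*\,\delta\,\ind\simeq\varphi\,u\delta\,(u\delta)^{-1}u\simeq\varphi u\simeq\kappa F_*.
\]
Since $K_G^\Delta$ is connective and $\kappa$ is a connective cover, we may cancel $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
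Part (1) is Theorem \ref{thm:index}, since $F_*\delta$ is the map which evaluates $F$ on disk bundles. It gives one implication in (2).

For the converse, fix $\xi=G\times_HV$. The interior orbits of slice type $\xi$ in $D(\xi)$ form an open ball in $V^H$. By Lemma \ref{lem:tubes}, the endomorphism space of $D(\xi)$ in $\Disk$ is therefore $\Aut(\xi)$. So all endomorphisms in $\Disk$ are invertible, and its isomorphism classes, which are the slice types, form a poset. Hence $B\Aut(\xi)$ is a sieve in the cosieve that it generates. We can thus extend the stabilized Yoneda functor of $B\Aut(\xi)$ by zero, first by right and then by left Kan extension, to a functor
\[
\Disk\longrightarrow\Fun(B\Aut(\xi)^\op,\Sp)^\omega.
\]
Let $F$ be the homology theory that Lemma \ref{lem:universal} associates with it. Then $F_*\delta$ is the projection to the summand indexed by $\xi$, followed by the unit $\Sigma^\infty_+B\Aut(\xi)\to A(B\Aut(\xi))$. The unit is split injective \cite{Wal79}. So if $F_*$ kills a class, the $\xi$-component of its index vanishes. This proves (2).

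For (3), let $R_\xi$ be the normalizer of a maximal torus in the compact Lie group $\Aut(\xi)$, and let $R_\xi^{\mathrm{dis}}$ be its underlying discrete group. The action of this group on $D(\xi)$, together with \eqref{eq:loop}, gives a map $\bigoplus_\xi\Sigma^\infty_+BR_\xi^{\mathrm{dis}}\to K^\square(\Mfld)$. Its composite with $\ind$ is the evident map
\[
\bigoplus_\xi\Sigma^\infty_+BR_\xi^{\mathrm{dis}}\longrightarrow\bigoplus_\xi\Sigma^\infty_+BR_\xi\longrightarrow\bigoplus_\xi\Sigma^\infty_+B\Aut(\xi).
\]
The first arrow is an isomorphism on homology with finite coefficients, since the identity component of $R_\xi$ is a torus \cite{Mil}. So it is an equivalence after completion at any prime. The manifold $\Aut(\xi)/R_\xi$ has Euler characteristic $1$. Precomposing the second arrow with the Becker--Gottlieb transfer \cite{BG} therefore gives a homology isomorphism, and hence an equivalence. Thus the second arrow has a section, and (3) follows.
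\end{proof}

\section{The equivariant Euler characteristic}\label{sec:euler}

In this section we compute the index on $\pi_0$ and apply Theorem \ref{thm:index} to $F^{\mathrm{orb}}$.

\subsection{The index on $\pi_0$}

The group $\pi_0\bD(*)$ is free abelian on the slice types. Let $Y_\xi(U)\subset Y(U)$ be the set of orbits of slice type $\xi$. For finite $G$, the slice type $[H,V]$ of \cite{Kos,MNS}, where $V^H=0$ and $\dim V\leq n$, corresponds to $\xi=G\times_H(V\oplus\R^d)$ with $d=n-\dim V$. The slice type Euler characteristic $\chi_{[H,V]}(M)$ is the Euler characteristic of the preimage $M_{[H,V]}$ of $Y_\xi(M)$.

\begin{prop}\label{prop:pi0}
Let $M$ be cocompact and $d=d(\xi)$. The coefficient of $\xi$ in $\ind[M]$ is the relative Euler characteristic
\[
\chi\big(Y_{<d}(M)\cup Y_\xi(M),\ Y_{<d}(M)\big).
\]
If $G$ is finite and $M$ is closed, this equals $(-1)^d\chi_{[H,V]}(M)/[G:H]$.
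\end{prop}

\begin{proof}
Let $F(U)$ be the cofiber of $\Sigma^\infty_+Y_{<d}(U)\to\Sigma^\infty_+(Y_{<d}(U)\cup Y_\xi(U))$. This is a functor $\Emb\to\Sp$ and a cosheaf on each orbit space. Take $U=D(\eta)$. If $d(\eta)<d$, then both spaces contract radially to the center. If $d(\eta)\geq d$, then the first is empty, while the second is a disk if $\eta\cong\xi$ and is empty otherwise. So $F$ is a homology theory, and $F_*\delta$ induces the projection to the coefficient of $\xi$ on $\pi_0$. The first assertion follows from Theorem \ref{thm:index}.

For finite $G$, choose an equivariant triangulation \cite{Ill} in which the stabilizer, and hence the slice type, is constant on open simplices. The relative Euler characteristic counts, with signs, the orbits of open simplices in $M_{[H,V]}$. So it is $\chi_c(M_{[H,V]})/[G:H]$, where $\chi_c$ is the compactly supported Euler characteristic. If $M$ is closed, then $M_{[H,V]}$ is a $d$-manifold without boundary, and Poincar\'e duality modulo $2$ gives $\chi_c=(-1)^d\chi$.
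\end{proof}

Manifolds over $G/H$ are the same as $H$-manifolds, and all our constructions respect this identification. So the proposition describes $\pi_0\ind$ at every orbit.

\subsection{The lift to the sphere spectrum}

Now let $G$ be finite. We use the equivariant Barratt--Priddy--Quillen theorem \cite{GM17} in the following form. For a $G$-space $X$, the Mackey functor $\Sigma^\infty_GX_+$ takes $S$ to the group completion of the space of finite $G$-sets $Z$ equipped with a map $Z\to S\times X$.

\begin{proof}[Proof of Theorem \ref{thmA}]
A finite disjoint union of tubes over $S$ is a finite $G$-set $Z\to S$ together with a Euclidean $G$-vector bundle of rank $n$ over $Z$. Hence $\bD\simeq\Sigma^\infty_GB_GO(n)_+$, and the collapse map $z\colon\bD\to\bS_G$ forgets the bundle. The effect of $\ind$ on $\pi_0$ is given by Proposition \ref{prop:pi0}.

The unit $\iota$ takes $Z$ to the class of $F^{\mathrm{orb}}(Z)$, where we apply the formula of Example \ref{ex:two}(1) to the $G$-space $Z$. The projection $D(\xi)\to Z$ is a $G$-homotopy equivalence over $S$, and it is natural for spans and for families of isomorphisms. Therefore $F^{\mathrm{orb}}_*\delta\simeq\iota z$ as maps of Mackey functors. With $\chi=z\circ\ind$, Theorem \ref{thm:index} gives
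\[
\alpha\simeq F^{\mathrm{orb}}_*\,\delta\,\ind\simeq\iota\chi.
\]

The functor $Z\mapsto Z\times D^n$ takes finite $G$-sets over $S$ to $\cN_{000}(S)$ and commutes with spans. By \eqref{eq:loop} it induces a map $s\colon\bS_G\to K_G^\square$. The composite of $s$ with $K_G^\square\to K_G^\Delta$ is $\delta\varepsilon$, where $\varepsilon\colon\bS_G\to\bD$ equips $Z$ with the trivial bundle. Hence
\[
\chi s\simeq z\,\ind\,\delta\,\varepsilon\simeq z\varepsilon\simeq\mathrm{id}.\qedhere
\]
\end{proof}

The genuine structure in Theorem \ref{thmA} does not extend to all compact Lie groups, even on $\pi_0$. This agrees with the expectation expressed in \cite[\S4.2]{MNS}.

\begin{example}\label{ex:SU2}
Let $G=SU(2)$, with center $C$, maximal torus $T$ and torus normalizer $R$, and let $n=2$. Suppose that the groups $K_0^\square(\mathrm{Mfld}_2^{H,\partial})$, with their geometric restriction maps, were the homotopy groups $\pi_0^H$ of a genuine $G$-spectrum. The group $C$ acts trivially on the connected manifold $G/R=\mathbb{RP}^2$, which has Euler characteristic $1$. So the double coset formula would give $\mathrm{res}^G_C\mathrm{tr}^G_R=\mathrm{res}^R_C$.

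On a $G$-surface every stabilizer has positive dimension and hence contains $C$. The number of isolated $C$-fixed points, which is a cut-and-paste invariant, therefore vanishes on the image of $\mathrm{res}^G_C$. But it equals $2$ on $R\times_TD^2$, where $T$ acts on the disk with weight one. This is a contradiction.
\end{example}

\subsection{The image on higher homotopy groups}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}, the map \eqref{eq:euler} is $L^H\iota^H\chi^H$, and $\chi^H$ is surjective on homotopy groups. So its image is the image of $L^H\iota^H$. The source of this map is the group completion of finite $H$-sets,
\[
\bS_G^H\simeq\bigoplus_{(J)}\Sigma^\infty_+BWJ,
\]
where the summand indexed by $J$ is generated by $H/J$ and its automorphisms.

By \cite{CCM} and \cite[\S4.3]{MNS}, the component of $L^H$ in $K(\Z[WJ])$ is induced by the functor that takes a based $H$-space $X$ to the reduced chains of $X^J/\bigcup_{K\gneq J}X^K$, regarded as a complex of $\Z[WJ]$-modules. For $X=(H/J')_+$, this complex is zero unless $J'$ is conjugate to $J$. For $J'=J$ it is the free module of rank one, on which the automorphisms of $H/J$ act by translation. Thus $L^H\iota^H$ is the direct sum of the maps $\Sigma^\infty_+BWJ\to K(\Z[WJ])$ induced by $WJ\to GL_1(\Z[WJ])$. Finally, the stable homotopy groups of $BWJ_+$ are finite in positive degrees.
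\end{proof}

\begin{example}
In degree $1$, the image consists of the classes of the trivial units $\pm w$, for $w\in WJ$. So the induced map to the sum of the Whitehead groups of the $WJ$ is zero. For the trivial group and any $n$, the image in $K_3(\Z)\cong\Z/48$ is the subgroup of index two, because $\pi_3^s\cong\Z/24$ injects \cite{Qui}. None of the classes of infinite order in the groups $K_{4i+1}(\Z)$, $i\geq1$, is the Euler characteristic of a scissors congruence class.
\end{example}

\end{document}
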